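# Counting the positive solutions of an indefinite superlinear problem as λ → −∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feltrin, López-Gómez and Sampedro proved that the Dirichlet problem for $-u''=\lambda u+a(x)u^p$ has at least $2^n-1$ positive solutions for very negative $\lambda$, if $a$ has $n$ positive humps and vanishes like a power at their ends. We determine when this bound is attained, for continuous weights with no positive plateau. If each hump has one local maximum, there are exactly $2^n-1$ positive solutions, all nondegenerate. Otherwise their number tends to infinity. We also prove the lower bound $2^n-1$ in every dimension, for all subcritical $p$, arbitrary bounded domains and bounded measurable weights.

## 1. Introduction

Let $p>1$, and let $\mathcal N(\lambda)$ be the number of positive solutions of

$$-\Delta u=\lambda u+a(x)u^p\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$

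### Previous results

Let $\Omega=(0,L)$, and let $a$ be continuous and positive on $n$ intervals separated by intervals where it is negative. Gómez-Reñasco and López-Gómez [10] conjectured that $\mathcal N(\lambda)\ge 2^n-1$ for very negative $\lambda$, with $\binom nj$ solutions having $j$ peaks. Numerical evidence is given in [9].

Feltrin, López-Gómez and Sampedro [6] proved the inequality $\mathcal N(\lambda)\ge2^n-1$, assuming that $a$ behaves like a power of the distance near the ends of each positivity interval. Under the same hypotheses, for integer $p$, Sampedro [13] showed that the solution set has at least $2^n-1$ ends. For generic smooth weights he obtained at least $2^{n-1}$ noncompact components, and left the exact number open. For step weights with vanishing intervals, the bound $2^n-1$ was conjectured in [3, Remark 2.2].

These results on $\mathcal N(\lambda)$ are one-dimensional lower bounds. Exact multiplicity [7] and higher-dimensional multiplicity [1] are known in a different regime, where the negative part of $a$ is large.

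For the related equation $-\varepsilon^2\Delta u+Vu=u^p$ with $V>0$, multi-peak solutions are constructed in [4, 11]. Local uniqueness of concentrating solutions at nondegenerate critical points is proved in [2]. Clusters of peaks, and a growing number of solutions, are obtained for differentiable $V$ in [12, 5].

### New results

In one dimension we assume only the following.

**(H)** $\Omega=(0,L)$, $a\in C[0,L]$, and $\{x\in[0,L]:a(x)>0\}$ is the union of $n\ge1$ intervals $P_i=(\sigma_i,\tau_i)$, where $0\le\sigma_1<\tau_1<\sigma_2<\dots<\tau_n\le L$.

The hypotheses of [6] imply (H). Let $M\in\{n,n+1,\dots,\infty\}$ be the number of local maximum points of $a$, strict or not, in $\bigcup P_i$.

**Theorem A (exact multiplicity).** *Assume (H) and $M=n$, and let $m_i$ be the maximum point of $a$ in $P_i$. There is $\lambda_c<0$ such that*

$$\mathcal N(\lambda)=2^n-1\qquad\text{for all }\lambda<\lambda_c .$$

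*The solutions $u_{\lambda,I}$ are indexed by the nonempty sets $I\subset\{1,\dots,n\}$. The function $u_{\lambda,I}$ has one local maximum point in each $P_i$ with $i\in I$, and no others. These points tend to $m_i$ as $\lambda\to-\infty$. Each $u_{\lambda,I}$ is nondegenerate, has Morse index $|I|$, and is $C^1$ in $\lambda$.*

Nondegeneracy and Morse index refer to $-d^2/dx^2-\lambda-pau^{p-1}$ with Dirichlet conditions. No differentiability, symmetry or nondegeneracy of $a$ is required.

**Theorem B (divergence).** *Assume (H) and $M>n$, and suppose that $a$ is not constant on any subinterval of $\bigcup P_i$. Then $\mathcal N(\lambda)\to\infty$ as $\lambda\to-\infty$. If moreover $M<\infty$ and $a$ is $C^1$ on $\bigcup P_i$, then $\mathcal N(\lambda)\ge c|\lambda|^{(M-n)/2}$ for some $c>0$ and all sufficiently negative $\lambda$.*

Thus, for weights satisfying (H) with no positive plateau, $\lim_{\lambda\to-\infty}\mathcal N(\lambda)$ exists. It equals $2^n-1$ if $M=n$, and $\infty$ otherwise.

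Theorem A covers the weights $\sin((2n-1)\pi x)$ studied in [9], and gives the conjectured peak count. When $M=n$, it also shows that the solution set in [13] has exactly $2^n-1$ ends.

For the last theorem, let $\Omega\subset\mathbb R^N$ be any bounded domain, and extend $a\in L^\infty(\Omega)$ by zero. Call a bounded open set $D\subset\mathbb R^N$ a *hill* if, for some compact $K\subset D$,

$$\|a^+\|_{L^\infty(D\setminus K)}<\|a^+\|_{L^\infty(D)} .$$

Solutions are now weak solutions in $H^1_0(\Omega)$.

**Theorem C (all dimensions).** *Let $p>1$, with $p<\frac{N+2}{N-2}$ if $N\ge3$. If $a\in L^\infty(\Omega)$ has $n$ pairwise disjoint hills, then $\mathcal N(\lambda)\ge2^n-1$ for all sufficiently negative $\lambda$. In particular, this holds if $a\in C(\overline\Omega)$ and $\{x\in\overline\Omega:a(x)>0\}$ has at least $n$ components.*

Theorem C contains the theorem of [6], and it proves the lower bound conjectured in [3]. We make no claim of exact multiplicity for $N\ge2$ or for weights with positive plateaus.

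### Methods and credit

The main new ingredients are in the proof of Theorem A. We classify all positive solutions without assuming an energy bound. We then prove nondegeneracy by a weighted Hardy inequality that does not differentiate $a$. The Cauchy–Schwarz argument for such inequalities is classical, and the final degree count follows [8, 6].

The solutions in Theorem B are counterparts of the clusters in [12, 5]. We construct them by shooting, which works for continuous weights. Theorem C is in the spirit of [4, 11]. Its proof uses Nehari-type constraints, the IMS localization formula and Ekeland's principle.

## 2. One-dimensional tools

Throughout, $q=p+1$, $\lambda=-\varepsilon^{-2}$ and $v_+=\max(v,0)$. Positive constants $c,C$ do not depend on $\varepsilon$ or on the solution. The threshold in "for small $\varepsilon$" never depends on the solution.

In Sections 2–4 we put $u=\varepsilon^{-2/(p-1)}v$, and a dot denotes $\varepsilon\,d/dx$. The equation becomes

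$$\ddot v=v-av^p. \tag{2.1}$$

Where $v>0$, set

$$y=\dot v/v,\qquad h=av^{p-1},\qquad E=\dot v^2-v^2+\tfrac2q av^q=v^2\big(y^2-1+\tfrac2qh\big).$$

For a solution of (2.1),

$$\dot y=1-y^2-h=-\frac E{v^2}-\frac{p-1}{q}h=-\frac{p-1}2(1-y^2)-\frac q2\,\frac E{v^2}. \tag{2.2}$$

The last two expressions give the following fact.

**(Y)** On an interval where $a$, $v$ and $E$ are positive, $\dot y<0$, and $\{|y|\le\frac12\}$ is empty or an interval of length at most $C\varepsilon$.

We have $d(\dot v^2-v^2)=-\frac2q a\,d(v^q)$. Hence, if $a$ is piecewise monotone on $[x_1,x_2]$, Stieltjes integration by parts gives

$$E(x_2)-E(x_1)=\frac2q\int_{x_1}^{x_2}v^q\,da. \tag{2.3}$$

Fix $\rho=(2\|a\|_\infty)^{-1/(p-1)}$. Then

$$|h|\le\tfrac12\quad\text{and}\quad \ddot v\ge v/2\qquad\text{wherever }0<v\le\rho. \tag{2.4}$$

A *peak* is an interior local maximum point of a positive solution. At a peak $h\ge1$, so $a>0$ and $v>\rho$.

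**Lemma 1.** *If a continuous function $a$ has no local maximum point in $(x_1,x_2)$, then it decreases strictly up to its minimum point on $[x_1,x_2]$ and increases strictly after it.*

*Proof.* For $x<x'<x''$ in the interval we have $a(x')<\max(a(x),a(x''))$, since otherwise the maximum over $[x,x'']$ is attained in the interior. Take $x$ or $x''$ to be a minimum point. ∎

**Lemma 2.** *Let $a>0$ on $(\sigma,\tau)$. Let $v\in C^2[\sigma,\tau]$ be positive in $(\sigma,\tau)$ and satisfy $\ddot v\le v-av^p$.*

(a) *We have $-\coth\frac{\tau-x}\varepsilon\le y(x)\le\coth\frac{x-\sigma}\varepsilon$. In particular, $y\ge-2$ on $(\sigma,\tau-\varepsilon]$ and $y\le2$ on $[\sigma+\varepsilon,\tau)$.*

(b) *For each compact $K\subset(\sigma,\tau)$, we have $v\le C_K$ on $K$ for small $\varepsilon$.*

(c) *For each $\eta>0$, we have $v\le e^{\eta/\varepsilon}$ on $[\sigma,\tau]$ for small $\varepsilon$.*

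*Proof.* (a) Let $S=\sinh((x-\sigma)/\varepsilon)$ and $W=\dot vS-v\dot S$. Then $W(\sigma)\le0$ and $\dot W=(\ddot v-v)S\le0$. So $W\le 0$, which is the upper bound. The lower bound follows by reflection.

(b) Let $x\in K$. On $[x,x+\varepsilon]$ we have $|y|\le2$, so $v\ge e^{-2}v(x)$. Integrating $\dot y\le1-h$ over this interval gives $\min h\le5$ there. Since $a$ is bounded below by a positive constant near $K$, this bounds $v(x)$.

(c) Take a small $\theta<\eta/2$ and apply (b) to $[\sigma+\theta,\tau-\theta]$. By (a), $v\le Ce^{2\theta/\varepsilon}$ on the two remaining intervals. ∎

**Lemma 3.** *Let $a>0$ on a compact interval $K$ of positive length. There is $\eta>0$ such that, for small $\varepsilon$, no solution of (2.1) satisfies both $v>0$ and $E\ge e^{-\eta/\varepsilon}$ throughout $K$.*

*Proof.* Fix a compact interval $K'$ of positive length in the interior of $K$, and let $\eta=|K'|/4$. Suppose such a solution exists. By Lemma 2, $|y|\le2$ and $v\le C$ on $K'$. So $E\le Cv^2$ there, and

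$$\max_{K'}v\big/\min_{K'}v\le Ce^{\eta/(2\varepsilon)}=Ce^{|K'|/(8\varepsilon)}.$$

By (Y), $|y|\ge\frac12$ on a subinterval of $K'$ of length $|K'|/3$. The same ratio is therefore at least $e^{|K'|/(6\varepsilon)}$, a contradiction. ∎

## 3. Proof of Theorem A

By (H), $a(\sigma_i)=a(\tau_i)=0$. By Lemma 1, $a$ is strictly increasing on $[\sigma_i,m_i]$ and strictly decreasing on $[m_i,\tau_i]$.

### Step 1. A priori bounds

Let $z_0=0$ and $z_n=L$. For $0<i<n$, let $z_i$ be the midpoint of $[\tau_i,\sigma_{i+1}]$. Let $4b$ be the least length of these intervals, with $b=1$ if $n=1$. Consider

$$-\ddot v+v=av_+^p+f,\qquad v(0)=v(L)=0, \tag{3.1}$$

where $f\ge0$ is continuous and vanishes outside $\bigcup P_i$.

A solution has no negative minimum. By the strong maximum principle, it is either zero or positive in $(0,L)$. Outside $\bigcup P_i$ it satisfies $\ddot v\ge v$, so it is convex there. Lemma 2(c) therefore gives $\|v\|_\infty\le e^{\eta/\varepsilon}$ for any fixed $\eta>0$ and small $\varepsilon$. Comparison with a hyperbolic cosine gives $v(z_i)\le\|v\|_\infty/\cosh(2b/\varepsilon)$. So for small $\varepsilon$, independently of $f$,

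$$\|v\|_\infty<e^{1/\varepsilon},\qquad v(z_i)\le e^{-b/\varepsilon}<\rho\quad(0\le i\le n). \tag{3.2}$$

In Steps 2–4, $v$ is any positive solution of (3.1) with $f=0$.

### Step 2. A lower bound for $E$

Let $G$ be a component of $[0,L]\setminus\bigcup P_i$. On $G$ the function $v$ is convex, and $H=\dot v^2-v^2$ satisfies $H'=2|a|v^pv'$. So $H$ is smallest where $v$ is smallest, and $H\ge-\min_Gv^2$ on $G$. Since $G$ contains some $z_i$, (3.2) gives

$$E(\sigma_i),\ E(\tau_i)\ge-e^{-2b/\varepsilon}.$$

We claim that, for each compact $K\subset P_i$, each $\eta>0$ and small $\varepsilon$,

$$E\ge e^{-\eta/\varepsilon}v^q-e^{-2b/\varepsilon}\quad\text{on }K. \tag{3.3}$$

Choose $\theta>0$ with $2\theta<\operatorname{dist}(K,\partial P_i)$ and $2q\theta<\eta$. Let $x\in K$ with $x\le m_i$. By Lemma 2(a), $v\ge e^{-2\theta/\varepsilon}v(x)$ on $[x-\theta,x]$. By (2.3),

$$E(x)\ge E(\sigma_i)+\tfrac2q\,e^{-2q\theta/\varepsilon}v(x)^q\,\big(a(x)-a(x-\theta)\big).$$

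The last factor has a positive lower bound, by strict monotonicity and compactness. This proves (3.3) for $x\le m_i$. The case $x\ge m_i$ is symmetric.

### Step 3. The shape of all solutions

*All peaks in $P_i$ tend to $m_i$ as $\varepsilon\to0$, uniformly over all solutions.*

Suppose not. Then along a sequence $\varepsilon\to0$ there are peaks $\xi\in P_i$ with $\xi\to x_*\ne m_i$. By symmetry, assume $\sigma_i\le x_*<m_i$. Fix $\theta>0$ with $\theta<(m_i-x_*)/2$ and $(3q+2)\theta<2b$.

Since $v(\xi)>\rho$ and $y\ge-2$ on $[\xi,m_i]$, we have $v(x_*+\theta)\ge\rho e^{-3\theta/\varepsilon}$ for small $\varepsilon$. Then (3.3) with $\eta=\theta$ gives

$$E(x_*+\theta)\ge e^{-(3q+2)\theta/\varepsilon}.$$

As $E$ is nondecreasing on $[\sigma_i,m_i]$, this bound holds on all of $[(x_*+m_i)/2,\,m_i]$. That interval does not depend on $\theta$, so for small $\theta$ we contradict Lemma 3.

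Define the *type* of $v$ to be the nonempty set $I$ of indices $i$ such that $P_i$ contains a peak. Fix $r>0$ with

$$3qr<\min_i\{b,\ m_i-\sigma_i,\ \tau_i-m_i\}.$$

Put $J_i=[m_i-r,m_i+r]$ and $J=\bigcup_{i\in I}J_i$. For small $\varepsilon$, every peak lies within $r/4$ of some $m_i$. Lemma 2(a) then gives

$$v\ge e^{-3r/\varepsilon}\quad\text{within distance }\varepsilon\text{ of }J. \tag{3.4}$$

In particular $e^{-2b/\varepsilon}\le e^{-b/\varepsilon}v^q$ on $J$. Since $\eta$ in (3.3) is arbitrary, it follows that for each $\eta>0$ and small $\varepsilon$,

$$E\ge e^{-\eta/\varepsilon}v^q\quad\text{on }J. \tag{3.5}$$

By (Y), $y$ is strictly decreasing on $J_i$ for $i\in I$. So $P_i$ contains exactly one peak $\xi_i$.

By (Y) and Lemma 2(b), $v(x)\le Ce^{-|x-\xi_i|/(2\varepsilon)}$ on $J_i$. Thus $v\le e^{-r/(3\varepsilon)}$ on $\partial J$. There are no peaks outside $J$, so the same bound holds on $[0,L]\setminus J$. Hence

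$$\omega:=\sup_{[0,L]\setminus J}|h|\le Ce^{-(p-1)r/(3\varepsilon)}. \tag{3.6}$$

### Step 4. Nondegeneracy and Morse index

Put

$$\Psi=\tfrac12v^2(1-y^2)=\tfrac1q av^q-\tfrac12E .$$

By (2.1) and (2.2),

$$\dot\Psi=av^qy,\qquad -v^2\dot y=(p-1)\Psi+\tfrac q2E .$$

Fix $\eta=(p-1)r/4$. On $J$ we have $\Psi\le\|a\|_\infty v^q/q$, so (3.5) gives

$$v^2|\dot y|\ge(p-1+\kappa)\Psi\quad\text{on }J,\qquad \kappa:=\frac{q^2}{2\|a\|_\infty}e^{-\eta/\varepsilon}. \tag{3.7}$$

By (3.6), $\omega=o(\kappa)$ as $\varepsilon\to0$.

*We claim that $\Psi\ge0$ on $\partial J$.* Consider $\beta=m_i+r$ with $i\in I$; left endpoints are symmetric. Since $y(\beta)<0$, we must show that $z=1+y$ is nonnegative at $\beta$. We have

$$\dot z=z(2-z)-h\le2z-h.$$

If $z(\beta)<0$, integration and (3.4) give

$$z(\beta+\varepsilon)\le-\min_{[\beta,\beta+\varepsilon]}h\le-ce^{-3(p-1)r/\varepsilon}.$$

But Lemma 2(a) gives $z(\beta+\varepsilon)\ge-Ce^{-2(\tau_i-\beta)/\varepsilon}$, and $2(\tau_i-\beta)>3(p-1)r$. This is a contradiction for small $\varepsilon$, and the claim follows.

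*A Hardy inequality.* If $i\in I$, $\phi\in H^1(J_i)$ and $\phi(\xi_i)=0$, then

$$(p-1+\kappa)\int_{J_i}av^q\phi^2\,dx\le\int_{J_i}v^2\dot\phi^2\,dx. \tag{3.8}$$

Indeed, $y(\xi_i)=0$ and $y'<0$ on $J_i$. For $\xi_i<x\le\beta$, the Cauchy–Schwarz inequality gives

$$\phi(x)^2\le|y(x)|\int_{\xi_i}^x\frac{\phi'^2}{|y'|}.$$

Multiply by $av^q$, use $av^q|y|=-\varepsilon\Psi'$, and apply Fubini's theorem:

$$\int_{\xi_i}^\beta av^q\phi^2\le\int_{\xi_i}^\beta\frac{\dot\phi^2}{|\dot y|}\big(\Psi-\Psi(\beta)\big)\le\frac1{p-1+\kappa}\int_{\xi_i}^\beta v^2\dot\phi^2 .$$

The last step uses $\Psi(\beta)\ge0$ and (3.7). The left part of $J_i$ is symmetric, so (3.8) holds.

*The linearization.* On $H_0^1(0,L)$ put

$$\|w\|^2=\int_0^L(\dot w^2+w^2),\qquad Q(w)=\|w\|^2-p\int_0^Lhw^2 .$$

Up to the factor $\varepsilon^2$, $Q$ is the quadratic form of the linearized operator. For compactly supported $w=v\phi$, integration by parts and (2.1) give

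$$\|w\|^2-\int_0^L hw^2=\int_0^Lv^2\dot\phi^2. \tag{3.9}$$

By density, the left side is at least $\int_Jv^2\dot\phi^2$ for every $w\in H^1_0(0,L)$.

Suppose $w\ne0$ and $w(\xi_i)=0$ for all $i\in I$. Then (3.8) gives $(1+\omega)\|w\|^2\ge(p+\kappa)\int_Jhw^2$. Since $\omega=o(\kappa)$, for small $\varepsilon$ we get

$$Q(w)\ge\Big(1-p\omega-\frac{p(1+\omega)}{p+\kappa}\Big)\|w\|^2=\Big(\frac{\kappa-p\omega}{p+\kappa}-p\omega\Big)\|w\|^2>0 .$$

So $Q$ is positive definite on a subspace of codimension $|I|$. Hence there are at most $|I|$ nonpositive eigenvalues.

Next, for $i\in I$, fix a smooth cutoff $\chi_i$ supported in $J_i$ and equal to $1$ on $[m_i-r/2,m_i+r/2]$. We have $v\le C$ on $J_i$, and $v\ge e^{-2}\rho$ within distance $\varepsilon$ of $\xi_i$. By (3.9),

$$Q(\chi_iv)=\int v^2\dot\chi_i^2-(p-1)\int av^q\chi_i^2\le C\varepsilon^2-c\varepsilon<0 .$$

These functions have disjoint supports, so there are at least $|I|$ negative eigenvalues. Therefore every solution of type $I$ is nondegenerate and has Morse index $|I|$.

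### Step 5. Counting

Fix a small $\varepsilon$. Let $\mathcal G$ be the Dirichlet inverse of $-\varepsilon^2d^2/dx^2+1$, and put $\Phi(v)=\mathcal G(av_+^p)$. This is a completely continuous $C^1$ map of $C[0,L]$. Its fixed points are $0$ and the positive solutions. We give $0$ the type $\emptyset$.

The derivative $\Phi'(v)$ maps into $H^1_0$. It is self-adjoint there for the inner product of $\|\cdot\|$, and $Q(w)=\langle w-\Phi'(v)w,w\rangle$. Also $\Phi'(0)=0$. By Step 4 and the Leray–Schauder index formula, a fixed point of type $I$ is isolated and has index $(-1)^{|I|}$. By (3.2) and compactness, the number $N_I$ of such points is finite.

Let $Z_j=[z_{j-1},z_j]$. For $I\neq\emptyset$ put

$$\mathcal O_I=\Big\{v\in C[0,L]:\ \|v\|_\infty<e^{1/\varepsilon},\ \ \max_{Z_j}|v|<\rho\ \text{ for all }j\notin I\Big\}.$$

By (3.2), a fixed point lies in $\mathcal O_I$ exactly when its type is contained in $I$.

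Choose a continuous $f\ge0$, $f\not\equiv0$, supported in one $P_i$ with $i\in I$. Consider the homotopy $v=\Phi(v)+s\,\mathcal Gf$, $s\ge0$. Its solutions satisfy (3.2). If one of them had $\max_{Z_j}v=\rho$ with $j\notin I$, the maximum would be interior to $Z_j$. Since $f=0$ on $Z_j$, this would contradict (2.4). So no solution lies on $\partial\mathcal O_I$.

For large $s$ there is no solution in $\overline{\mathcal O_I}$, because $\Phi$ is bounded there. Hence $\deg(\mathrm{Id}-\Phi,\mathcal O_I,0)=0$, that is,

$$\sum_{I'\subset I}(-1)^{|I'|}N_{I'}=0\qquad(I\ne\emptyset).$$

We have $N_\emptyset=1$ and $\sum_{I'\subset I}(-1)^{|I'|}=0$. Induction on $|I|$ now gives $N_I=1$ for every $I$.

The $C^1$ dependence on $\lambda$ follows from the implicit function theorem, since the type is locally constant. This proves Theorem A. ∎

## 4. Proof of Theorem B

Call $x_0\in(0,L)$ a *valley* if $a(x_0)>0$ and, near $x_0$, the function $a$ is strictly decreasing on the left and strictly increasing on the right.

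**Proposition 4.** *Let $a\in C[0,L]$ have $m\ge1$ valleys, with disjoint neighbourhoods $U_1,\dots,U_m$. Let $k_1,\dots,k_m$ be positive integers. For small $\varepsilon$ there is a positive solution with exactly $k_j$ peaks in each $U_j$ and no other peaks. If $a$ is $C^1$ near the valleys, there is $c_0>0$ such that, for small $\varepsilon$, this holds for all choices with $1\le k_j\le c_0/\varepsilon$.*

*Proof of Theorem B from Proposition 4 and Theorem C.* Suppose $M<\infty$. By Lemma 1, there is a valley between any two consecutive local maximum points in the same $P_i$. This gives $M-n\ge1$ valleys, and Proposition 4 yields both assertions.

Suppose $M=\infty$. Since there are no plateaus, each local maximum point in $\bigcup P_i$ has points with strictly smaller values of $a$ arbitrarily near it on both sides. So it lies in arbitrarily short hills. Hence there are arbitrarily many disjoint hills, and Theorem C gives $\mathcal N(\lambda)\to\infty$. ∎

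### Shooting

Let $v_s$ be the maximal solution of

$$\ddot v=v-av_+^p,\qquad v(0)=0,\quad v'(0)=s>0 .$$

It cannot blow up while $v_s\le\rho$. If it returns to zero, it does so with negative slope, and it is negative and decreasing afterwards. By (2.4), it has positive slope whenever it reaches $\rho$ from below.

A *regular arc* is a component $[\zeta,\zeta']$ of $\{v_s\ge\rho\}$ that contains exactly one critical point and satisfies $v_s'(\zeta)>0>v_s'(\zeta')$. Call an interval $[s_-,s_+]\subset(0,\infty)$ *$(K,x)$-good* if the following hold.

1. For every $s\in[s_-,s_+]$, the first $K$ components of $\{v_s\ge\rho\}$ exist and are regular arcs contained in $[0,x)$.
2. After these arcs, $v_{s_+}$ reaches $\rho$ before $x$, while $v_{s_-}$ never reaches $\rho$.
3. If $K\ge1$, then $v_{s_-}$ is nonincreasing after the $K$-th arc, and $v_{s_-}(L)<0$.

By transversality, the endpoints of the $K$ arcs depend continuously on $s$. A $(K,x)$-good interval is also $(K,x')$-good for $x'>x$. For any $x\in(0,L)$, taking $s_-$ small and $s_+$ large gives a $(0,x)$-good interval.

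**Lemma 5.** *A $(K,x)$-good interval with $K\ge1$ contains an $s$ for which $v_s$ is a positive Dirichlet solution whose only peaks are those of its first $K$ arcs.*

*Proof.* Let $\mathcal A$ be the set of $s\in[s_-,s_+]$ for which $v_s$ is nonincreasing after the $K$-th arc and $v_s(L)<0$. For such $s$, (2.4) shows that $v_s'<0$ from the end of that arc up to $L$. So $\mathcal A$ is relatively open.

Let $\mathcal B$ be the set of $s\in[s_-,s_+]$ for which $v_s'>0$ somewhere after the $K$-th arc. It is relatively open and disjoint from $\mathcal A$.

Since $s_-\in\mathcal A$ and $s_+\in\mathcal B$, there is $s\in\overline{\mathcal A}\setminus(\mathcal A\cup\mathcal B)$. This solution is nonincreasing after the $K$-th arc, so it exists up to $L$. Continuity gives $v_s(L)\le0$, and $s\notin\mathcal A$ gives $v_s(L)=0$. Thus $v_s>0$ in $(0,L)$. By (2.4), it has no peaks outside the $K$ arcs. ∎

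**Lemma 6.** *Let $x_0$ be a valley, let $\ell>0$ be sufficiently small, and let $k\ge1$. For small $\varepsilon$, independently of $K$, every $(K,x_0-\ell)$-good interval contains a $(K+k,x_0+\ell)$-good interval whose $k$ new arcs lie in $W=[x_0-\ell,x_0+\ell]$. If $a$ is $C^1$ near $x_0$, there is $c_0>0$ such that this holds uniformly for $1\le k\le c_0/\varepsilon$.*

Proposition 4 follows by applying Lemma 6 at each valley from left to right, and then Lemma 5.

*Proof of Lemma 6.*

**Choice of $\ell$.** The homoclinic solution of $V''=V-a(x_0)V^p$ has a single, nondegenerate maximum, which exceeds $\rho$. It crosses the level $\rho$ transversally. We use continuous dependence in $C^2$ on bounded intervals of the variable $(x-\zeta)/\varepsilon$. It gives $\delta,c_1>0$ and $C_1\ge1$ with the following property.

**(R)** Suppose $v(\zeta)=\rho$, $v'(\zeta)\ge0$, $|E(\zeta)|\le\delta$, and $|a-a(x_0)|\le\delta$ on $[\zeta,\zeta+C_1\varepsilon]$. Then $\zeta$ starts a regular arc on which $v\le C_1$, and whose length lies in $[c_1\varepsilon,C_1\varepsilon]$.

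Take $\ell$ so small that $W\subset(0,L)$, that $a$ is positive and strictly monotone on each half of $W$, and that $C_1^q\operatorname{Var}_Wa\le\delta/2$. Put $\alpha=x_0-\ell/2$ and $\beta=x_0+\ell/2$. Fix compact intervals $T_-\subset(\alpha,x_0)$ and $T_+\subset(x_0,\beta)$ of the same length $t_0>0$. In the $C^1$ case, choose them so that $a'\ne0$ on both.

**The new arcs are regular.** Let $[s_-,s_+]$ be the given good interval. Let $\zeta_1(s)<\zeta_2(s)<\cdots$ be the successive points of $[0,\beta]$, after the first $K$ arcs, at which $v_s$ reaches $\rho$ from below. Put $\zeta_j=\infty$ if there is no $j$-th such point.

By transversality, $\min(\zeta_1,\beta)$ is continuous in $s$. So there is a least $s^*\in[s_-,s_+]$ with $\zeta_1(s^*)=\alpha$. From now on $s\in[s_-,s^*]$, so that $\zeta_1\ge\alpha$.

Suppose $\zeta_1<\infty$. Then $0<v\le\rho$ on $[x_0-\ell,\zeta_1]$. On any interval of length $l$ where $0<v\le\rho$, we have $\ddot v\ge v/4$, so comparison gives

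$$v(\text{midpoint})\le2\rho e^{-l/(4\varepsilon)}. \tag{4.1}$$

Apply this and Lemma 2(a) on $[x_0-\ell,\alpha]$. At the midpoint $x_1$ of that interval we obtain

$$|E(x_1)|\le Ce^{-\ell/(4\varepsilon)}\le\delta/2. \tag{4.2}$$

If $\zeta_j\le\beta$ and $v\le C_1$ on $[x_1,\zeta_j]$, then (2.3) gives $|E(\zeta_j)|\le\delta$. By induction, (R) applies at every finite $\zeta_j$.

Thus $v_s$ exists on $[0,\beta]$, and all its crossings of the level $\rho$ there are transversal. Consequently $\{\zeta_k<\beta\}$ and $\{\zeta_k=\infty\}$ are relatively open in $[s_-,s^*]$.

**Negative energy forces many arcs.** There is $\eta_0>0$ such that, for small $\varepsilon$ and $T=T_\pm$,

$$v>0\ \text{ and }\ E\le-e^{-\eta_0/\varepsilon}\ \text{ on }T\quad\Longrightarrow\quad T\text{ contains more than }k\text{ of the }\zeta_j. \tag{4.3}$$

To prove this, suppose $T$ contains at most $k$ of them. Then $T$ consists of at most $k+1$ pieces of arcs and at most $k+1$ *troughs*, meaning components of $T\cap\{v<\rho\}$. We have $v^2\ge-E$ on $T$. So by (4.1), a trough on which $E\le-\mu<0$ has length at most $2\varepsilon\log(4\rho^2/\mu)$. Therefore

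$$t_0\le(k+1)(2\eta_0+C\varepsilon).$$

This is false for $\eta_0=t_0/(4k+4)$ and small $\varepsilon$.

In the $C^1$ case take instead $\eta_0=t_0/4$. Number the troughs $j=0,1,\dots$ from the end of $T$ at which the monotone function $E$ is largest. By (2.3) and (R), each full arc in $T$ changes $E$ by at least $c\varepsilon$. So $E\le-cj\varepsilon$ on the $j$-th trough, and

$$t_0\le2\eta_0+C(k+1)\varepsilon+2\int_0^{k\varepsilon}\log^+(C/t)\,dt .$$

This is false when $k\varepsilon\le c_0$, provided $c_0$ and $\varepsilon$ are small. This proves (4.3). The remaining smallness conditions on $\varepsilon$ depend on $k$ only through $\eta_0$.

**The upper endpoint.** Let $s=s^*$. Fix $\theta>0$ with $2q\theta<\min(\eta_0,\ell/4)$. By Lemma 2(a), $v\ge\rho e^{-2\theta/\varepsilon}$ on $[\alpha-\theta,\alpha]$. By (2.3) and (4.2),

$$E(\alpha)\le Ce^{-\ell/(4\varepsilon)}-\tfrac2q\rho^qe^{-2q\theta/\varepsilon}\big(a(\alpha-\theta)-a(\alpha)\big)\le-e^{-\eta_0/\varepsilon}.$$

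On $[\alpha,x_0]$, $E$ is nonincreasing while $v>0$, and $E$ would be nonnegative at a zero of $v$. So $v>0$ and $E\le-e^{-\eta_0/\varepsilon}$ on this interval. By (4.3), $\zeta_{k+1}(s^*)<x_0$.

**The lower endpoint.** We have $\zeta_k(s_-)=\infty$. Let $s_*$ be the largest $s\in[s_-,s^*]$ with $\zeta_k(s)\ge\beta$. By the openness noted above, $s_*$ exists, $s_*<s^*$ and $\zeta_k(s_*)=\beta$.

Let $s=s_*$, and let $x_2$ be the right endpoint of $T_+$. Since $E$ is nondecreasing on $T_+$, (4.3) forces $E(x_2)>-e^{-\eta_0/\varepsilon}$.

Let $\eta_1$ be given by Lemma 3 for $[\beta,x_0+\ell]$. Fix $0<\theta<\beta-x_2$ with $2q\theta<\min(\eta_0,\eta_1)$. By Lemma 2(a) and (2.3),

$$E(\beta)\ge-e^{-\eta_0/\varepsilon}+\tfrac2q\rho^qe^{-2q\theta/\varepsilon}\big(a(\beta)-a(\beta-\theta)\big)\ge e^{-\eta_1/\varepsilon}.$$

This bound persists on $[\beta,x_0+\ell]$ while $v>0$. At a critical point with $0<v\le\rho$ we would have $E<0$. So $v$ keeps decreasing in $W$ after the arc that starts at $\beta$. By Lemma 3, it vanishes in $[\beta,x_0+\ell]$. It then decreases up to $L$, and $v(L)<0$.

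Finally, $\zeta_k\le\beta$ throughout $[s_*,s^*]$, and $\beta+C_1\varepsilon<x_0+\ell$ for small $\varepsilon$. So $[s_*,s^*]$ is the required good interval. ∎

## 5. Proof of Theorem C

Let $D_1,\dots,D_n$ be disjoint hills, with compact subsets $K_i$ as in the definition. Fix a nonempty $I\subset\{1,\dots,n\}$. Put $A_i=\|a^+\|_{L^\infty(D_i)}$, and choose $\gamma>0$ with $a^+\le A_i-\gamma$ a.e. on $D_i\setminus K_i$ for all $i$.

For $i\in I$, choose $\vartheta_i\in C_c^\infty(D_i;[0,\pi/2])$ equal to $\pi/2$ near $K_i$. Put

$$\chi_i=\sin\vartheta_i,\qquad\chi_0=\cos\Big(\sum_{i\in I}\vartheta_i\Big),\qquad O=\{\chi_0>0\}.$$

Then $\chi_0^2+\sum_{i\in I}\chi_i^2=1$, and $a^+\le A_i-\gamma\mathbf 1_O$ a.e. on $D_i$ for $i\in I$.

We now rescale by $u(x)=\varepsilon^{-2/(p-1)}v(x/\varepsilon)$. We keep the names $a,\chi_i,D_i,O$ for the rescaled objects, so that $|\nabla\chi_i|\le C\varepsilon$. On $H^1_0(\Omega/\varepsilon)$ consider the $C^2$ functional

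$$F(v)=\tfrac12\|v\|^2-\tfrac1q\int av_+^q,\qquad\|v\|^2=\int(|\nabla v|^2+v^2).$$

Let $S>0$ be the best constant in $S\|w\|_{L^q}^2\le\|w\|^2$ on $H^1(\mathbb R^N)$. Put

$$\nu_i=\big(S^{q/2}/A_i\big)^{2/(q-2)},\qquad c_I=\big(\tfrac12-\tfrac1q\big)\sum_{i\in I}\nu_i .$$

For $i\in I\cup\{0\}$ write

$$e_i=\|\chi_iv\|^2,\qquad b_i=\int a\chi_i^2v_+^q,\qquad d_i=\int_O|\chi_iv|^q .$$

Direct computation gives

$$G_i(v):=F'(v)[\chi_i^2v]=e_i-b_i-\int|\nabla\chi_i|^2v^2,\qquad \|v\|^2=\sum_{i\in I\cup\{0\}}\Big(e_i-\int|\nabla\chi_i|^2v^2\Big).$$

For $\delta>0$, to be fixed below, define the closed set

$$\mathcal M=\Big\{v:\ e_0\le1,\ \ \|v\|_{L^q(O)}\le\delta,\ \ G_i(v)=0\text{ and }\tfrac12\nu_i\le e_i\le2\nu_i\text{ for }i\in I\Big\}.$$

It is bounded uniformly in $\varepsilon$ and $\delta$. On $\mathcal M$ we have $|e_i-b_i|\le C\varepsilon^2$ for $i\in I$.

### Step 1. A lower bound on $\mathcal M$

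Let $v\in\mathcal M$ and put $R=\delta^{q-2}e_0+\varepsilon^2$. Until $\delta$ is fixed, constants do not depend on it. By the Hölder and Sobolev inequalities,

$$\int\chi_0^2|v|^q\le S^{-1}\delta^{q-2}e_0\le CR.$$

Also $0\le\chi_i^2-\chi_i^q\le C\chi_0^2$ for $i\in I$. Hence $|b_0|\le CR$, and for $i\in I$,

$$e_i\le A_i\|\chi_iv\|_{L^q}^q-\gamma d_i+CR\le e_i(e_i/\nu_i)^{(q-2)/2}-\gamma d_i+CR .$$

On $[\nu_i/2,2\nu_i]$, the function $t(t/\nu_i)^{(q-2)/2}-t$ equals $t-\nu_i$ times a positive continuous function. So $e_i-\nu_i\ge cd_i-CR$. This also bounds the negative part of $e_i-\nu_i$ by $CR$. After changing constants,

$$e_i-\nu_i\ge c\big(d_i+|e_i-\nu_i|\big)-CR .$$

On the other hand,

$$F(v)\ge\tfrac12e_0+\big(\tfrac12-\tfrac1q\big)\sum_{i\in I}e_i-CR.$$

Fix $\delta$ so small that the terms $C\delta^{q-2}e_0$ are absorbed by $\frac14e_0$. Then on $\mathcal M$,

$$F(v)\ge c_I+c\,\Theta(v)-C\varepsilon^2,\qquad\Theta(v):=e_0+\sum_{i\in I}\big(d_i+|e_i-\nu_i|\big). \tag{5.1}$$

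### Step 2. An upper bound

For $i\in I$, choose a Lebesgue point $x_i\in K_i\cap\Omega$ of the original weight, at which its value $\bar a_i$ is close to $A_i$. Choose $0\le\phi\in C_c^\infty(\mathbb R^N)$ with $\|\phi\|^2/\|\phi\|_{L^q}^2$ close to $S$.

For small $\varepsilon$, the translate $\phi_i=\phi(\cdot-x_i/\varepsilon)$ is supported in $(\Omega/\varepsilon)\cap\{\chi_i=1\}$. Put

$$v=\sum_{i\in I}t_i\phi_i,\qquad t_i^{q-2}=\|\phi\|^2\Big/\int a\phi_i^q.$$

Then $G_i(v)=0$ for $i\in I$, $v=0$ on $O$, and $F(v)=(\frac12-\frac1q)\sum_{i\in I}e_i$. By the Lebesgue point property,

$$e_i\longrightarrow\Big(\frac{\|\phi\|^q}{\bar a_i\|\phi\|_{L^q}^q}\Big)^{2/(q-2)}\qquad(\varepsilon\to0).$$

This limit can be made arbitrarily close to $\nu_i$. So $\mathcal M\neq\emptyset$ for small $\varepsilon$, and $\inf_{\mathcal M}F\le c_I+o(1)$.

### Step 3. A critical point

Let $\mathcal M'=\{v\in\mathcal M:F(v)\le\inf_{\mathcal M}F+\varepsilon\}$. By (5.1), $\Theta=o(1)$ uniformly on $\mathcal M'$ as $\varepsilon\to0$. Hence

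$$\|v\|_{L^q(O)}\le(e_0/S)^{1/2}+\sum_{i\in I}d_i^{1/q}=o(1). \tag{5.2}$$

So for small $\varepsilon$, all the inequalities defining $\mathcal M$ are strict on $\mathcal M'$.

For distinct $i,j\in I$ we have $G_i'(v)[\chi_j^2v]=0$. On $\mathcal M'$ we also have $\|G_i'(v)\|\le C$ and $\|\chi_0^2v\|\le C\sqrt{e_0}=o(1)$. Therefore

$$G_i'(v)[\chi_i^2v]=G_i'(v)[v]-G_i'(v)[\chi_0^2v]=-(q-2)b_i+o(1)\le-c. \tag{5.3}$$

Thus $\mathcal M$ is a $C^1$ manifold near each point of $\mathcal M'$, with tangent space $\bigcap_{i\in I}\ker G_i'(v)$.

Fix a small $\varepsilon$. Ekeland's principle on the complete metric space $\mathcal M$ gives a minimizing sequence $v_k\in\mathcal M'$ such that $|F'(v_k)[w]|\le\|w\|/k$ for all tangent vectors $w$ at $v_k$. By (5.3), every $w\in H^1_0(\Omega/\varepsilon)$ can be written as

$$w=w^T+\sum_{i\in I}\mu_i\chi_i^2v_k,\qquad w^T\text{ tangent},\quad\|w^T\|\le C\|w\|.$$

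Since $F'(v_k)[\chi_i^2v_k]=0$, it follows that $F'(v_k)\to0$.

The sequence is bounded, and the embedding $H^1_0(\Omega/\varepsilon)\subset L^q$ is compact. So a subsequence converges strongly to a critical point $v_I\in\mathcal M'$. Testing with its negative part gives $v_I\ge0$. Standard subcritical regularity and the strong maximum principle give $v_I>0$.

### Step 4. Conclusion

For $i\in I$ we have $\int_{D_i}v_I^q\ge b_i/A_i\ge c$. For $j\notin I$ we have $D_j\subset O$, so $\int_{D_j}v_I^q=o(1)$ by (5.2). Hence the $2^n-1$ solutions $v_I$ are distinct for small $\varepsilon$.

For the last assertion, return to the original variables. Suppose $a\in C(\overline\Omega)$ and $\{a>0\}$ has at least $n$ components. Partition this set into $n$ nonempty sets $P_i$ that are relatively open and closed in it. Choose $0<\eta<\min_i\sup_{P_i}a$. The sets $K_i=P_i\cap\{a\ge\eta\}$ are compact and disjoint. Let $D_i$ be disjoint bounded open neighbourhoods of them. Then

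$$\|a^+\|_{L^\infty(D_i\setminus K_i)}\le\eta<\|a^+\|_{L^\infty(D_i)},$$

so the $D_i$ are hills. This proves Theorem C. ∎

## References

1. D. Bonheure, J. M. Gomes, P. Habets, *Multiple positive solutions of superlinear elliptic problems with sign-changing weight*, J. Differential Equations 214 (2005), 36–64.
2. D. Cao, H.-P. Heinz, *Uniqueness of positive multi-lump bound states of nonlinear Schrödinger equations*, Math. Z. 243 (2003), 599–642.
3. P. Cubillos, J. López-Gómez, A. Tellini, *High multiplicity of positive solutions in a superlinear problem of Moore–Nehari type*, arXiv:2402.19084.
4. M. del Pino, P. Felmer, *Multi-peak bound states for nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 15 (1998), 127–149.
5. P. Felmer, S. Martínez, K. Tanaka, *On the number of positive solutions of singularly perturbed 1D nonlinear Schrödinger equations*, J. Eur. Math. Soc. 8 (2006), 253–268.
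6. G. Feltrin, J. López-Gómez, J. C. Sampedro, *A proof of a conjecture on the multiplicity of positive solutions of an indefinite superlinear problem*, arXiv:2501.02854.
7. G. Feltrin, C. Troestler, *Uniqueness, non-degeneracy, and exact multiplicity of positive solutions for superlinear elliptic problems*, ORBi UMONS, handle 20.500.12907/51766.
8. G. Feltrin, F. Zanolin, *Multiple positive solutions for a superlinear problem: a topological approach*, J. Differential Equations 259 (2015), 925–963.
9. M. Fencl, J. López-Gómez, *Global bifurcation diagrams of positive solutions for a class of 1D superlinear indefinite problems*, Nonlinearity 35 (2022), 1213–1248.
10. R. Gómez-Reñasco, J. López-Gómez, *The effect of varying coefficients on the dynamics of a class of superlinear indefinite reaction-diffusion equations*, J. Differential Equations 167 (2000), 36–72.
11. C. Gui, *Existence of multi-bump solutions for nonlinear Schrödinger equations via variational method*, Comm. Partial Differential Equations 21 (1996), 787–820.
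12. X. Kang, J. Wei, *On interacting bumps of semi-classical states of nonlinear Schrödinger equations*, Adv. Differential Equations 5 (2000), 899–928.
13. J. C. Sampedro, *Global topology and symmetry breaking in an indefinite superlinear Dirichlet problem*, arXiv:2611.29550.
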